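\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fdf}{\mathcal{F}^{\mathrm{df}}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Steinberg decompositions on an additive category]{A short proof of the
Steinberg decompositions on an additive category}
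\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Djament, Touz\'e and Vespa describing the
simple functors from an additive category to finite-dimensional vector spaces. It
starts from the observation that a finitely generated functor with
finite-dimensional values is a quotient of a sum of copies of a functor in
finite-dimensional commutative algebras. The rest is interpolation in one variable
and the density theorem.

\smallskip
\noindent\textsc{R\'esum\'e.} On red\'emontre bri\`evement les th\'eor\`emes de
d\'ecomposition tensorielle de Djament, Touz\'e et Vespa, \`a l'aide d'un foncteur
en alg\`ebres commutatives de dimension finie.
\end{abstract}

\maketitle

\noindent\emph{Keywords:} simple functors, polynomial functors, additive
categories, tensor decomposition.

\noindent\emph{MSC 2020:} 18A25, 18E05, 20C30, 20G05.

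\section*{Introduction}

\subsubsection*{Representations of additive categories}
Let $\A$ be an essentially small additive category and $K$ a field. Write
$\F(\A;K)$ for the category of all functors from $\A$ to $K$-vector spaces, and
$\Fdf(\A;K)$ for the full subcategory of those with finite-dimensional values.
Djament, Touz\'e and Vespa \cite{DTV} described the simple objects of $\Fdf(\A;K)$
by two tensor product theorems. The purpose of this note is to prove these theorems
more simply. The statements are theirs, and no result of their paper is used.

Both theorems have models in the work of Steinberg. A finite-dimensional
irreducible complex representation of $\mathrm{SL}_n(\Z)$, $n\ge3$, splits into a
polynomial factor and a factor with finite image \cite{St85}. An irreducible
representation of a finite Chevalley group in defining characteristic splits into
Frobenius twists of restricted representations \cite{St63}.

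\textbf{In this introduction $K$ is algebraically closed.} The body of the text
works under the weaker hypotheses of \cite{DTV}.

\subsubsection*{The global decomposition}
The two kinds of factors are the polynomial functors of Eilenberg and Mac Lane
\cite{EML} and the \emph{antipolynomial} functors, which come from additive
categories whose morphism groups are finite of order invertible in $K$.

\begin{thi}[Theorem~\ref{th-global}; {\cite[Th\'eor\`eme 2]{DTV}}]
Every functor of finite length in $\Fdf(\A;K)$ has the form $x\mapsto B(x,x)$,
where $B$ is antipolynomial in one variable and polynomial in the other. Such a
bifunctor $B$ is unique up to isomorphism.
\end{thi}

\begin{thi}[Corollary~\ref{cor-tensor}; {\cite[Th\'eor\`eme 3]{DTV}}]
The simple objects of $\Fdf(\A;K)$ are the products $T\otimes S$ of a simple
antipolynomial functor and a simple polynomial functor of $\Fdf(\A;K)$. The product
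determines both factors up to isomorphism.
\end{thi}

\subsubsection*{The decomposition of simple polynomial functors}
The factor $S$ splits further, in terms of additive functors and of the
\emph{elementary} functors attached to the simple representations of symmetric
groups (Definition~\ref{df-elem}).

\begin{thi}[Theorem~\ref{th-poldf}; {\cite[Th\'eor\`eme 4]{DTV}}]
The simple polynomial objects of $\Fdf(\A;K)$ are the products
$\bigotimes_\pi E_\pi\circ\pi$, where $\pi$ runs over the isomorphism classes of
simple additive functors of $\Fdf(\A;K)$ and the $E_\pi$ are elementary functors,
almost all equal to $K$. The product determines each $E_\pi$ up to isomorphism.
\end{thi}

\subsubsection*{Methods and earlier work}
The global theorem is proved in \cite[\S4]{DTV} by constructing $B$ on morphisms.
One defines a class of morphisms of $\A$ by a unipotence condition, shows that it
is an ideal, and bounds its index by comparing eigenvalues on several objects. One
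then checks that the proposed operators respect composition, and extends $B$ from
the diagonal to all pairs of objects. The polynomial theorem
\cite[\S\S2.6 and 5]{DTV} goes through cross effects, Pirashvili's recollement,
intermediate extensions and a Morita equivalence for a category of symmetric
multifunctors. We know of no other proof of these theorems; the later works
\cite{DT21,DT24} take them as input.

None of the steps just listed occurs below. We replace $F$ by a functor $R$ in
finite-dimensional \emph{commutative algebras}, obtained by applying $F$ to graphs
of morphisms (Lemma~\ref{lm-R}). The characters of $R(y)$ are finite in number, and
by functoriality they are stable under powers. This gives the finiteness assertion
at once. Every object needed afterwards is a subfunctor or a quotient of a functor
already at hand, so no functoriality has to be checked. The same functor $R$ shows
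that a simple polynomial functor is a quotient of a product of additive functors.
These quotients are classified by a single formula, \eqref{eq-key} below.

Several ideas are borrowed. The use of elementary unipotent matrices and of the
Jordan decomposition comes from \cite{St85} and \cite{DTV}.
Proposition~\ref{pr-diag} is a variant of \cite[Proposition 4.9]{DTV}, which we
reduce to a statement about polynomials in one variable. Auxiliary rings built from
the action of root subgroups appear, for linear groups, in the work of Kassabov and
Sapir \cite{KS} and of Rapinchuk \cite{Ra}. Lemma~\ref{lm-density} is Jacobson's
density theorem, and the proof of Lemma~\ref{lm-E} imitates that of James's
submodule theorem \cite[Theorem 4.8]{Ja}. The polynomial theorem for vector spaces
over a finite field is due to Kuhn \cite{Ku94,Ku02}, and Touz\'e
\cite[Appendix B]{To} gave a functorial proof of Steinberg's theorem for strict
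polynomial functors.

\subsubsection*{Conventions}
From now on $K$ is an arbitrary field, and unadorned tensor products are over $K$.
We put $(T\otimes S)(x)=T(x)\otimes S(x)$ and $(T\boxtimes S)(x,y)=T(x)\otimes S(y)$.
For an abelian group $M$, the group algebra $K[M]$ has product $[a][b]=[a+b]$ and
augmentation ideal $I(M)$. A functor is extended linearly, so that $K[\A(x,y)]$
acts from $F(x)$ to $F(y)$.

\part{Preliminaries}

\section{Reminders on functor categories}

\subsection{Classes of functors}\label{ss-classes}
For $d\ge1$, the ideal $I(M)^d$ is spanned by the products
\[\delta(a_1,\dots,a_d)=([a_1]-[0])\cdots([a_d]-[0]).\]
A function from $M$ to a $K$-vector space is \emph{polynomial of degree $\le d$}
if its linear extension vanishes on $I(M)^{d+1}$.

\begin{defi}
A functor $F$ is \emph{Hom-polynomial} if each function
$\A(x,y)\to\Hom_K(F(x),F(y))$ is polynomial. It is \emph{polynomial} if their
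degrees are bounded, and the least bound is its \emph{degree}.

An essentially small additive category $\C$ is \emph{$K$-trivial} if its morphism
groups are finite of order invertible in $K$. A functor $F$ is
\emph{antipolynomial} if there is an additive functor $q:\A\to\C$, with $\C$
$K$-trivial, such that $F(f)$ depends only on $q(f)$ for $f$ in each $\A(x,y)$.
Equivalently, $F$ factors through an additive functor to a $K$-trivial category
(replace $\C$ by $\A/\ker q$).
\end{defi}

These three classes, and the class of additive functors, are stable under
subquotients and finite direct sums. They are also preserved by linear duality
$F\mapsto F^*$, which is an anti-equivalence between $\Fdf(\A;K)$ and
$\Fdf(\A^{\mathrm{op}};K)$.

A functor $F$ is \emph{finitely generated} if every directed family of subfunctors
with union $F$ contains $F$. The subfunctors generated by the spaces $F(s)$ form
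such a family, so $F$ is then generated by $F(s)$ for some $s$. The dual notion is
that of a \emph{finitely cogenerated} functor. If $F\in\Fdf(\A;K)$ is finitely
cogenerated, then $F^*$ is generated by some $F^*(t)$, that is, no nonzero
subfunctor of $F$ vanishes at $t$. Functors of finite length have both properties.

A simple functor $S$ is \emph{absolutely simple} if $\End(S)=K$. When $K$ is
algebraically closed this holds for all simple $S\in\Fdf(\A;K)$, since the
division algebra $\End(S)$ embeds in $\End_K(S(t))$ whenever $S(t)\ne0$.

\subsection{Two lemmas on simple functors}

\begin{lm}\label{lm-density}
Let $X_1,\dots,X_r$ be pairwise non-isomorphic absolutely simple functors, and let
$V_i\subset X_i(x)$ be finite-dimensional subspaces. Any family of linear maps
$V_i\to X_i(y)$ is induced by a single element of $K[\A(x,y)]$.
\end{lm}

\begin{proof}
Bases of the $V_i$ together form an element $v\in X(x)$, where
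$X=\bigoplus_iX_i^{\dim V_i}$. The claim is that $v$ generates $X$. If it does not,
then $v$ is killed by a nonzero morphism $X\to X_i$, since $X$ is semisimple. This
morphism is given by scalars on the copies of $X_i$ and is zero on the other
summands. It thus yields a linear relation among the basis vectors of $V_i$, which
is absurd.
\end{proof}

\begin{lm}\label{lm-devissage}
Let a simple functor $F$ be a quotient of $X_1\otimes\dots\otimes X_n$, with
$X_i\in\Fdf(\A;K)$. Then each $X_i$ has a simple subquotient $Y_i$ such that $F$ is
a quotient of $Y_1\otimes\dots\otimes Y_n$.
\end{lm}

\begin{proof}
We treat one factor at a time. Let $\phi:X\otimes Z\to F$ be nonzero, with
$X\in\Fdf(\A;K)$, and fix $t$ with $F(t)\ne0$. Call $X'\subset X$ \emph{active} if
$\phi(X'\otimes Z)\ne0$. Since $F$ is simple, this property depends only on
$X'(t)$. Choose an active $X'$ with $\dim X'(t)$ minimal; we may assume that
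$X'(t)$ generates $X'$. Its proper subfunctors are smaller at $t$, hence inactive.
Their sum $X''$ is inactive too, hence proper. So $X'/X''$ is simple, and $\phi$
induces a nonzero morphism $(X'/X'')\otimes Z\to F$.
\end{proof}

\part{Tensor decompositions}

\section{The global decomposition}

\subsection{Statements}
Call a bifunctor $B\in\F(\A\times\A;K)$ \emph{mixed} if, for every $z$, the functor
$B(-,z)$ is antipolynomial and the functor $B(z,-)$ is Hom-polynomial. Put
$\Delta^*B(x)=B(x,x)$. The following two propositions are proved in
\S\ref{ss-diag} and \S\ref{ss-cover}.

\begin{pr}\label{pr-diag}
The functor $\Delta^*$ is fully faithful on mixed bifunctors. If $B$ is mixed,
$\Delta^*$ induces a bijection between the subfunctors of $B$ and those of
$\Delta^*B$.
\end{pr}

\begin{pr}\label{pr-cover}
Every finitely generated $F\in\Fdf(\A;K)$ is a quotient of a product $T\otimes S$
of functors of $\Fdf(\A;K)$, with $T$ antipolynomial and $S$ Hom-polynomial. If $F$
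is also finitely cogenerated, $S$ can be chosen polynomial.
\end{pr}

They imply the results numbered 4.10 to 4.13 in \cite{DTV}, as follows.

\begin{thm}\label{th-global}
Let $F\in\Fdf(\A;K)$ be finitely generated or finitely cogenerated. There is a
mixed bifunctor $B\in\Fdf(\A\times\A;K)$, unique up to isomorphism, such that
$F\simeq\Delta^*B$. If $F$ has both finiteness properties, then $B$ is polynomial
in its second variable. Finally, $F$ is simple if and only if $B$ is simple.
\end{thm}

\begin{proof}
By duality we may assume $F$ finitely generated. Proposition~\ref{pr-cover} gives
an epimorphism $\Delta^*(T\boxtimes S)\to F$. By Proposition~\ref{pr-diag} its
kernel is $\Delta^*B'$ for some $B'\subset T\boxtimes S$. Take
$B=(T\boxtimes S)/B'$; it is polynomial in the second variable if $S$ is
polynomial. Uniqueness and the last assertion follow from
Proposition~\ref{pr-diag}.
\end{proof}

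\begin{cor}\label{cor-tensor}
Assume that every simple antipolynomial functor is absolutely simple. A functor
$F\in\Fdf(\A;K)$ is simple if and only if $F\simeq T\otimes S$, with $T$ simple
antipolynomial and $S\in\Fdf(\A;K)$ simple polynomial. In that case $T$ and $S$ are
unique up to isomorphism.
\end{cor}

A simple functor on a $K$-trivial category $\C$ is a quotient of some
$K[\C(x,-)]$, so its values are finite-dimensional. The hypothesis is therefore the
same as that of \cite[Corollaire 4.13]{DTV}, and it holds if $K$ is algebraically
closed.

\begin{proof}
Let $T$ and $S$ be as in the statement. Write a nonzero element of
$T(x)\otimes S(x')$ as $\sum_kt_k\otimes s_k$, with the $t_k$ linearly independent
and $s_1\ne0$. By Lemma~\ref{lm-density}, the subfunctor of $T\boxtimes S$ that it
generates contains $t\otimes s_1$ for all $y$ and all $t\in T(y)$. As $s_1$
generates $S$, this subfunctor is $T\boxtimes S$. So $T\boxtimes S$ is simple, and
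by Proposition~\ref{pr-diag} so is $T\otimes S$.

Conversely, a simple $F$ is a quotient of such a product $T\otimes S$, by
Proposition~\ref{pr-cover} and Lemma~\ref{lm-devissage}. It is then isomorphic to
that product.

Finally, $T\otimes S$ determines $T\boxtimes S$ by Proposition~\ref{pr-diag}.
Fixing one variable in $T\boxtimes S$ gives a direct sum of copies of $T$, or of
$S$, which is nonzero for a suitable choice. This proves uniqueness.
\end{proof}

\subsection{Proof of Proposition~\ref{pr-diag}}\label{ss-diag}

\begin{lm}\label{lm-interp}
Let $B$ be mixed and $f,g\in\A(x,y)$. Then $B(f,g)$ is a linear combination of
operators $B(h,h)$ with $h\in\A(x,y)$.
\end{lm}

\begin{proof}
We have $B(f,g)=B(f,1_y)B(1_x,g)$. As $B(-,y)$ is antipolynomial, there is an
integer $m\ge1$, invertible in $K$, such that $B(f,g)$ depends only on $g$ and on
the class of $f$ modulo $m\A(x,y)$. Put
\[h_n=f+n(g-f),\qquad \varphi(n)=B(f,h_n)\qquad(n\in\Z).\]
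Then $\varphi(1)=B(f,g)$, and $\varphi(n)=B(h_n,h_n)$ when $m$ divides $n$. As
$B(x,-)$ is Hom-polynomial, the linear extension of $\varphi$ to
$K[\Z]=K[X^{\pm1}]$ factors through $K[X]/(X-1)^d$ for some $d$. In this algebra
$X^m-1$ is $X-1$ times a unit, so $X$ is a polynomial in $X^m$. Hence $\varphi(1)$
is a linear combination of the values $\varphi(km)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-diag}]
The functor $\Delta^*$ is exact. It detects zero objects, because $(x,y)$ is a
retract of $(x\oplus y,x\oplus y)$. So it is faithful, reflects isomorphisms and is
injective on subobjects.

Let $B$ be mixed and $H\subset\Delta^*B$. By Lemma~\ref{lm-interp},
$B(f,g)H(x)\subset H(y)$ for all $f,g\in\A(x,y)$. Hence the subfunctor $B'$ of $B$
generated by the spaces $H(x)\subset B(x,x)$ satisfies $\Delta^*B'=H$.

For fullness, apply this to the graph of a morphism $\Delta^*B_1\to\Delta^*B_2$.
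The graph is $\Delta^*\Gamma$ for some $\Gamma\subset B_1\oplus B_2$. The
projection $\Gamma\to B_1$ is invertible, as it becomes so under $\Delta^*$. Thus
$\Gamma$ is the graph of the required morphism $B_1\to B_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr-cover}}\label{ss-cover}
Fix an object $s$ and put $M=\A(s,-)$. Then $K[M]$ is a functor in commutative
algebras. By a \emph{finite quotient} of $K[M]$ we mean a functor $R=K[M]/\ga$,
where $\ga$ is a subfunctor and each $\ga(y)$ is an ideal of finite codimension.
We still write $[f]$ for the image of $f\in M(y)$ in $R(y)$.

\begin{lm}\label{lm-R}
Let $F\in\Fdf(\A;K)$. The morphism $K[M]\otimes F(s)\to F$ given by
$[f]\otimes v\mapsto F(f)v$ factors through $R\otimes F(s)$ for some finite
quotient $R$ of $K[M]$.
\end{lm}

\begin{proof}
For $f\in M(y)$, let $\gamma_f=\binom{1}{f}:s\to s\oplus y$ be its graph. Let
$\ga(y)$ be the kernel of the linear map
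\[K[M(y)]\to\Hom_K\big(F(s),F(s\oplus y)\big),\qquad[f]\mapsto F(\gamma_f).\]
It has finite codimension. For $g\in M(y)$ and $h:y\to z$ we have
\[\gamma_{f+g}=\begin{pmatrix}1&0\\g&1\end{pmatrix}\gamma_f,\qquad
\gamma_{hf}=\begin{pmatrix}1&0\\0&h\end{pmatrix}\gamma_f,\qquad
f=\begin{pmatrix}0&1\end{pmatrix}\gamma_f.\]
Apply $F$ to these identities. The first shows that $\ga(y)$ is an ideal, the
second that $\ga$ is a subfunctor, and the third that $\ga\otimes F(s)$ maps to
zero in $F$.
\end{proof}

\begin{rem}
The graph is needed. For $F=K\otimes_\Z-$ on free abelian groups of finite rank
and $s=\Z$, the kernel of $[f]\mapsto F(f)$ contains the unit $[0]$ and is not an
ideal in general, whereas $\ga=I(M)^2$.
\end{rem}

\begin{lm}\label{lm-jordan}
Let $R$ be a finite quotient of $K[M]$, and $J\subset R$ the subfunctor of
nilpotent elements. Then $R$ is a quotient of a product $T\otimes S$ of functors
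of $\Fdf(\A;K)$, with $T$ antipolynomial and $S$ Hom-polynomial. If $J^d=0$ for
some $d$, then $S$ is polynomial.
\end{lm}

\begin{proof}
Let $U(y)=\{f\in M(y)\mid[f]\in1+J(y)\}$. This defines a subfunctor $U$ of $M$.
The algebra $R(y)$ has finitely many $K$-algebra morphisms $\chi$ to an algebraic
closure $\bar K$, and their common kernel is $J(y)$. So $U(y)$ is the common kernel
of the characters $f\mapsto\chi([f])$ of $M(y)$. The $n$-th power of such a
character is again one of them, since it comes from $\chi\circ R(n\cdot1_y)$. Each
of them therefore has finite order, and takes its values in a finite subgroup of
$\bar K^\times$. Hence $M(y)/U(y)$ is finite of order invertible in $K$. The finite
abelian groups of order invertible in $K$ form a $K$-trivial category, so
$T=K[M/U]$ is antipolynomial.

Let $m$ be a multiple of $|M(y)/U(y)|$ that is invertible in $K$. The $m$-th power
map is bijective on the group $1+J(y)$, which has a finite filtration with the
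$K$-vector spaces $J(y)^i/J(y)^{i+1}$ as quotients. For $f\in M(y)$, define
$\nu(f)$ and $\sigma(f)$ by
\[\nu(f)\in1+J(y),\qquad\nu(f)^m=[f]^m,\qquad[f]=\sigma(f)\,\nu(f).\]
By uniqueness of $m$-th roots, $\nu$ and $\sigma$ do not depend on $m$ and are
group homomorphisms $M(y)\to R(y)^\times$, natural in $y$. Moreover $\sigma$ is
trivial on $U$. Let $S\subset R$ be the subfunctor spanned by the $\nu(f)$. Then
\[T\otimes S\to R,\qquad[f\bmod U]\otimes r\mapsto\sigma(f)\,r\]
is an epimorphism.

Finally, for $f\in M(x)$ and $h_1,\dots,h_d\in\A(x,y)$, the element
$\delta(h_1,\dots,h_d)$ sends $\nu(f)$ to $\prod_j(\nu(h_jf)-1)\in J(y)^d$. So $S$
is polynomial of degree $<d$ on $\A(x,y)$ as soon as $J(y)^d=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-cover}]
Choose $s$ such that $F(s)$ generates $F$. By Lemma~\ref{lm-R}, $F$ is a quotient
of $R\otimes F(s)$. By Lemma~\ref{lm-jordan}, it is a quotient of
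$T\otimes(S\otimes F(s))$.

If $F$ is also finitely cogenerated, choose $t$ such that no nonzero subfunctor of
$F$ vanishes at $t$, and $d$ such that $J(t)^d=0$. The image of $J^d\otimes F(s)$
in $F$ vanishes at $t$, so it is zero. We may therefore replace $R$ by $R/J^d$, and
then $S$ is polynomial.
\end{proof}

\section{The decomposition of simple polynomial functors}

\subsection{Definitions and statements}

\begin{defi}\label{df-elem}
Let $d\ge0$ and let $L$ be a simple $K[\Si_d]$-module. For a vector space $V$, let
$E_L(V)$ be the image of the norm $\sum_{g\in\Si_d}g$ acting diagonally on
$V^{\otimes d}\otimes L$. A functor isomorphic to $E_L$ is called
\emph{elementary of weight $d$}. In weight $0$ one gets the constant functor $K$.
\end{defi}

The next two results are Th\'eor\`emes 5.3 and 5.5 of \cite{DTV}. The first, proved
in \S\ref{ss-proofpol}, makes no assumption on the dimensions of the values.

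\begin{thm}\label{th-pol}
For $S\in\F(\A;K)$ and $d\ge0$, the following are equivalent.
\begin{enumerate}
\item $S$ is a simple quotient of a tensor product of $d$ absolutely simple
additive functors.
\item $S$ is a simple subfunctor of such a product.
\item $S\simeq\bigotimes_\pi E_\pi\circ\pi$, where $\pi$ runs over the isomorphism
classes of absolutely simple additive functors, and the $E_\pi$ are elementary
functors whose weights have sum $d$.
\end{enumerate}
When they hold, $S$ is absolutely simple and polynomial of degree $d$, and the
$E_\pi$ are unique up to isomorphism.
\end{thm}

\begin{thm}\label{th-poldf}
Assume that every simple additive functor of $\Fdf(\A;K)$ is absolutely simple.
The simple polynomial functors of $\Fdf(\A;K)$ are then exactly the products
$\bigotimes_\pi E_\pi\circ\pi$, where $\pi$ runs over the isomorphism classes of
simple additive functors of $\Fdf(\A;K)$ and the $E_\pi$ are elementary, almost all
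of weight $0$. They are absolutely simple, and they determine the $E_\pi$ up to
isomorphism.
\end{thm}

\begin{proof}
By Theorem~\ref{th-pol} and Lemma~\ref{lm-devissage}, it suffices to show that a
simple polynomial $S\in\Fdf(\A;K)$ is a quotient of a tensor power of an additive
functor of $\Fdf(\A;K)$.

Choose a nonzero $v\in S(s)$. Lemma~\ref{lm-R} gives a finite quotient $R$ of
$K[M]$ and a nonzero morphism $R\to S$, $[f]\mapsto S(f)v$. Let $\gm\subset R$ be
the image of $I(M)$. As $S$ is polynomial, there is a largest $d\ge0$ such that
this morphism is nonzero on $\gm^d$ (with $\gm^0=R$). Then $S$ is a quotient of
$\gm^d/\gm^{d+1}$, hence of $(\gm/\gm^2)^{\otimes d}$. The functor $\gm/\gm^2$ has
finite-dimensional values. It is additive, being a quotient of
$I(M)/I(M)^2\simeq K\otimes_\Z M$.
\end{proof}

\subsection{Symmetrized operators of rank one}
Fix pairwise non-isomorphic absolutely simple additive functors
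$\pi_1,\dots,\pi_r$. For $\bd=(d_1,\dots,d_r)\in\mathbb{N}^r$, with sum
$|\bd|=d$, put
\[P=P_\bd=\pi_1^{\otimes d_1}\otimes\dots\otimes\pi_r^{\otimes d_r},\qquad
G=\Si_{d_1}\times\dots\times\Si_{d_r}.\]
The group $G$ acts on $P$ by permuting factors. The letter $w$ will denote a pure
tensor $w_1\otimes\dots\otimes w_d\in P(y)$, and $\xi$ a product of linear forms
$\xi_1\otimes\dots\otimes\xi_d$ on $P(x)$. Such tensors span $P(y)$, and such forms
separate the points of $P(x)$. Define a $G$-equivariant linear map
\[\theta_{w,\xi}:P(x)\to P(y),\qquad v\mapsto\sum_{g\in G}\xi(g^{-1}v)\,gw.\]

\begin{lm}\label{lm-theta}
The functor $P$ is polynomial of degree $\le d$. Given $w$, $\xi$ and
finite-dimensional subspaces $V_i\subset\pi_i(x)$, there is an element
$\alpha\in I(\A(x,y))^d$ which acts
\begin{itemize}
\item as $\theta_{w,\xi}$ on $\bigotimes_iV_i^{\otimes d_i}\subset P_\bd(x)$;
\item as zero on $\bigotimes_iV_i^{\otimes e_i}\subset P_\be(x)$ whenever
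$|\be|=d$ and $\be\ne\bd$.
\end{itemize}
\end{lm}

\begin{proof}
Let $X_1,\dots,X_d$ be additive functors. By inclusion--exclusion,
$\delta(f_1,\dots,f_n)$ acts on $X_1\otimes\dots\otimes X_d$ as
\[\sum_\tau X_1(f_{\tau(1)})\otimes\dots\otimes X_d(f_{\tau(d)}),\]
where $\tau$ runs over the surjections $\{1,\dots,d\}\to\{1,\dots,n\}$. The case
$n=d+1$ gives the first assertion.

Let $\pi_{i(j)}$ be the $j$-th factor of $P$. By Lemma~\ref{lm-density} there is
an element $a_j=\sum_f\lambda_{j,f}[f]$ acting as $v\mapsto\xi_j(v)w_j$ on
$V_{i(j)}$ and as zero on the other $V_i$. Put
\[\alpha=\sum_{f_1,\dots,f_d}\lambda_{1,f_1}\cdots\lambda_{d,f_d}\,
\delta(f_1,\dots,f_d).\]
It acts on $X_1\otimes\dots\otimes X_d$ as
$\sum_{\tau\in\Si_d}X_1(a_{\tau(1)})\otimes\dots\otimes X_d(a_{\tau(d)})$. Now let
the $X_k$ be the factors of $P_\be$. On the given subspace, the term indexed by
$\tau$ vanishes unless $X_k=\pi_{i(\tau(k))}$ for all $k$. If $\be\ne\bd$, no
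$\tau$ has this property. If $\be=\bd$, the property means $\tau\in G$, and these
terms add up to $\theta_{w,\xi}$.
\end{proof}

Let $L$ be a $K[G]$-module, and let $G$ act diagonally on $P\otimes L$. Write
$N=\sum_{g\in G}g$ for the norm, $E(L)=E_\bd(L)$ for its image, and $C(L)$ for the
functor of coinvariants. The class of $z$ in $C(L)$ is denoted by $\bar z$. The
norm induces an epimorphism $C(L)\to E(L)$.

We let $\theta_{w,\xi}$ and $\xi$ act on the first factor of $P(x)\otimes L$. Any
finitely many vectors involve only finite-dimensional subspaces of the $\pi_i(x)$.
So by Lemma~\ref{lm-theta}, the operators $\theta_{w,\xi}$ preserve the subfunctors
of $P\otimes L$, and they commute with every morphism $E(L)\to E(L')$.

Since $gw\otimes\ell$ and $w\otimes g^{-1}\ell$ have the same class in $C(L)$, the
definition of $\theta_{w,\xi}$ gives
\begin{equation}\label{eq-key}
\overline{\theta_{w,\xi}\,z}=\overline{w\otimes\xi(Nz)}
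\qquad\text{for }z\in P(x)\otimes L.
\end{equation}
Applying $N$, which commutes with $\theta_{w,\xi}$, we get
\begin{equation}\label{eq-keyE}
\theta_{w,\xi}\,z=N(w\otimes\xi(z))\qquad\text{for }z\in E(L)(x).
\end{equation}

As the $\pi_i$ are additive and nonzero, some object $x_0$ satisfies
$\dim\pi_i(x_0)\ge d_i$ for all $i$. Choose a pure tensor $w_0\in P(x_0)$ whose
factors in each $\pi_i(x_0)$ are linearly independent, and let $\xi_0$ be a product
of forms dual to these factors. Then $\xi_0(gw_0)$ is $1$ for $g=1$ and $0$
otherwise. In particular the $gw_0$ are linearly independent, and
\begin{equation}\label{eq-w0}
\xi_0\big(N(w_0\otimes\ell)\big)=\ell\qquad\text{for }\ell\in L.
\end{equation}

\begin{lm}\label{lm-E}
Let $L$ and $L'$ be simple $K[G]$-modules. Then $E(L)$ is the unique simple
quotient of $C(L)$, and the map $\Hom_G(L,L')\to\Hom(E(L),E(L'))$ is bijective.
\end{lm}

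\begin{proof}
By \eqref{eq-w0}, $E(L)$ is nonzero. Suppose that a subfunctor of $C(L)$ contains a
class $\bar z$ with $Nz\ne0$, and choose $\xi$ with $\ell=\xi(Nz)\ne0$. By
\eqref{eq-key} the subfunctor contains $\overline{w\otimes\ell}$ for every $w$.
These classes span $C(L)$, because $\ell$ generates $L$. So every proper subfunctor
lies in the kernel of $C(L)\to E(L)$, which proves the first assertion.

The map on morphisms is injective by \eqref{eq-w0}. Given $\phi:E(L)\to E(L')$, put
$\phi_0(\ell)=\xi_0(\phi N(w_0\otimes\ell))$. By \eqref{eq-keyE} and \eqref{eq-w0},
for every $w$,
\[\phi N(w\otimes\ell)=\phi\,\theta_{w,\xi_0}N(w_0\otimes\ell)
=\theta_{w,\xi_0}\,\phi N(w_0\otimes\ell)=N(w\otimes\phi_0(\ell)).\]
In particular
\[N(w_0\otimes\phi_0(g\ell))=\phi N(g^{-1}w_0\otimes\ell)
=N(w_0\otimes g\phi_0(\ell)).\]
By \eqref{eq-w0}, $\phi_0$ is equivariant, and it induces $\phi$.
\end{proof}

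\subsection{Proof of Theorem~\ref{th-pol}}\label{ss-proofpol}
We use one classical fact: over any field, the simple representations of $\Si_n$
have only scalar endomorphisms \cite[Theorem 11.5]{Ja}. It follows
\cite[\S12]{Bki} that the simple $K[G]$-modules are the products
$L=L_1\otimes\dots\otimes L_r$ of simple $K[\Si_{d_i}]$-modules, that $L$
determines the $L_i$, and that $\End_G(L)=K$. The norm of $G$ is the tensor product
of the norms of its factors, so
\[E(L)\simeq(E_{L_1}\circ\pi_1)\otimes\dots\otimes(E_{L_r}\circ\pi_r).\]
The functors in (3) are thus the $E(L)$ with $L$ simple. Up to the order of the
factors, the products in (1) and (2) are the functors $P$.

\smallskip
(3)$\Rightarrow$(1), (2). The functor $E(L)$ is simple by Lemma~\ref{lm-E}. It is a
quotient and a subfunctor of $P\otimes L$, which is a finite sum of copies of $P$.
Hence it is a quotient and a subfunctor of $P$.

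\smallskip
(2)$\Rightarrow$(1). Let $S\subset P$ be simple. Choose $v\in S(x)$ and $\xi$ with
$\xi(v)\ne0$, and put $a=\sum_g\xi(g^{-1}v)\,g$, a nonzero element of $K[G]$. Then
$S$ contains $\theta_{w,\xi}v=aw$ for every $w$, and $aw_0\ne0$. So $S$ is the
image of the endomorphism $a$ of $P$.

\smallskip
(1)$\Rightarrow$(3). Let $S$ be a simple quotient of $P$. The nonzero $K[G]$-module
$\Hom(P,S)$ contains a simple submodule $L$. Evaluation gives a nonzero morphism
$C(L)\to S$, so $S\simeq E(L)$ by Lemma~\ref{lm-E}.

\smallskip
It remains to prove the last assertions for $S=E_\bd(L)$. Lemma~\ref{lm-E} gives
$\End(S)=K$. Let $z=N(w_0\otimes\ell)$ with $\ell\ne0$. By \eqref{eq-keyE} and
\eqref{eq-w0}, $z$ is nonzero and fixed by $\theta_{w_0,\xi_0}$. By
Lemma~\ref{lm-theta} it is fixed by some $\alpha\in I(\A(x_0,x_0))^d$, so $S$ has
degree exactly $d$.

Now let $\phi:E_\bd(L)\to E_\be(L')$ be an isomorphism, with $L'$ simple. We may
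use the same list $\pi_1,\dots,\pi_r$ on both sides, since zero exponents are
allowed. Comparing degrees gives $|\be|=d$. If $\be\ne\bd$, then
Lemma~\ref{lm-theta} provides an $\alpha$ which fixes $z$ and kills $\phi(z)$,
a contradiction. So $\be=\bd$, and $L\simeq L'$ by Lemma~\ref{lm-E}. Therefore $S$
determines every $E_\pi$. \qed

\end{document}
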